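\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\epsilon}
\newcommand{\tO}{{\tilde O}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\Greedy}{\mbox{\tt LevelGreedy}}
\newcommand{\GreedyMPC}{\mbox{\tt LevelGreedyMPC}}

\title{Round Compression without Peeling:\\A Short Proof for Matching and Vertex Cover\\in Strongly Sublinear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the Massive Parallel Computation (MPC) model, maximum matching and minimum vertex cover can be approximated within a constant factor in $\tO(\sqrt{\log n})$ rounds, with $O(n^\delta)$ space per machine and $O(m)+n^{1+o(1)}$ total space. Onak proved this in 2018, concurrently with Ghaffari and Uitto. We give a short proof of Onak's theorem, including its full trade--off between rounds and space, and obtain the factor $2+\eps$ directly.

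Every edge draws a geometrically distributed level, and the greedy matching algorithm is run from the top level down with all ties accepted. The approximation guarantee follows from one observation: if an edge is accepted, then raising its level by one makes it accepted without a tie, and this changes the probability of the outcome only slightly. The proof uses no degree estimates and no Chernoff bounds.
\end{abstract}

\section{Introduction}

The \emph{Massive Parallel Computation} (MPC) model of Karloff, Suri, and Vassilvitskii~\cite{KSV} describes systems in which a large input is spread over many machines and the main cost is the number of communication rounds. Classic parallel algorithms, such as that of Israeli and Itai~\cite{II}, find a maximal matching in an $n$--vertex graph in $O(\log n)$ rounds of this model.

How much faster one can go depends on the space of a single machine. With $n^{1+\Omega(1)}$ space, $O(1)$ rounds are enough~\cite{LMSV}. With near--linear space, $\mathrm{poly}(\log\log n)$ rounds give a constant--factor approximation~\cite{CLMMOS,GGKMR}. We are concerned with space $O(n^\delta)$ for a constant $\delta\in(0,1)$, for which Onak~\cite{Onak} and Ghaffari and Uitto~\cite{GU} achieved $\tO(\sqrt{\log n})$ rounds. This note gives a simpler proof of the main theorem of~\cite{Onak}. That paper also has a result on independent sets in graphs of bounded arboricity, which we do not treat.

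\paragraph{Recent developments.} Dhulipala, Dinitz, {\L}\k{a}cki, and Mitrovi\'c~\cite{DDLM} reached $\tO(\sqrt{\log n})$ rounds with a simpler algorithm based on uniform sampling. Their work is the closest to ours, and we discuss it in Section~\ref{sec:comparison}. Mitrovi\'c, Pan, and Sheu~\cite{MPS} have since gone below $\sqrt{\log n}$ rounds for several other graph problems, and they leave the analogous improvement for matching open.

\subsection{Massive Parallel Computation}

The input is a simple graph $G=(V,E)$ with $V=\{1,\dots,n\}$, whose $m$ edges are spread evenly over the machines. Space is measured in words of $O(\log n)$ bits. In a round, each machine computes on its own data and then exchanges messages with the others. Everything that it sends or receives must fit in its space. The output may be left spread over the machines.

The only outside result that we use is that sorting and prefix sums take $O(1)$ rounds~\cite{Goodrich,GSZ}. We need it in the following form.

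\begin{fact}\label{fact:sum}
Fix $\delta\in(0,1)$. Suppose that machines with $\Omega(n^\delta)$ space each hold $N=n^{O(1)}$ records of $O(1)$ words, and that each record contains a key and an integer. In $O(1)$ rounds and $O(N+n)$ total space, one can append to each record the sum of the integers in all records with the same key.
\end{fact}

\subsection{Maximum Matching and Minimum Vertex Cover}

Two distinct edges are \emph{adjacent} if they have a common endpoint. A \emph{matching} is a set of pairwise non--adjacent edges, and a \emph{vertex cover} is a set of vertices that meets every edge. Let $\mu$ be the largest size of a matching and $\tau$ the smallest size of a vertex cover. Any matching $M$ and vertex cover $C$ satisfy
\begin{equation}\label{eq:duality}
|M|\le\mu\le\tau\le|C|.
\end{equation}
Thus if $|C|\le p|M|$, then both $M$ and $C$ are $p$--approximations. For the most natural choice of parameters, the result reads as follows.

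\begin{theorem}\label{thm:simple}
Fix $\delta\in(0,1)$ and $\eps\in(0,1]$. With probability at least $4/5$, $(2+\eps)$--approximations to both maximum matching and minimum vertex cover can be found in $\tO(\sqrt{\log n})$ MPC rounds, using $O(n^\delta)$ space per machine and $O(m)+n^{1+o(1)}$ total space.
\end{theorem}

Taking $\eps=1$ gives Theorem~1.1 of~\cite{Onak}. The general trade--off, Theorem~3.2 of~\cite{Onak}, is our Theorem~\ref{thm:main}.

\subsection{Our Techniques}

Give every edge an independent geometric \emph{level}. Go through the levels from the top, and at each one select all edges whose endpoints are still uncovered. The endpoints of the selected edges form a vertex cover. The selected edges that are adjacent to no other selected edge form a matching.

The difficulty is to show that few selected edges collide. We do this by an injection: raising the level of a selected edge by one turns it into a matching edge (Lemma~\ref{lem:shift}). The device is borrowed from Ta-Shma's proof of the isolation lemma~\cite{TaShma}. It is also related to the use of memoryless distributions in the graph decompositions of Linial and Saks~\cite{LS} and Miller, Peng, and Xu~\cite{MPX}. We have not seen it applied to the present problem.

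The MPC implementation follows the known pattern of~\cite{Onak,GU,DDLM}. The edges that matter for $k$ consecutive levels form a graph of low degree (Lemma~\ref{lem:degree}). This is a version of the familiar fact that random greedy algorithms leave sparse residual graphs; see Blelloch, Fineman, and Shun~\cite{BFS}. Neighborhoods in that graph are then collected by repeated doubling (Lemma~\ref{lem:rc}), a technique that goes back to Lenzen and Wattenhofer~\cite{LW}. We prove all three lemmas in full.

\subsection{Comparison to Earlier Proofs}\label{sec:comparison}

The proof in~\cite{Onak} simulates the peeling algorithm of Onak and Rubinfeld~\cite{OR}. It estimates degrees from samples, maintains a bound on the maximum degree through Chernoff bounds, and matches heavy vertices using random neighbors and a random coloring. Small degrees need a separate final stage, and the chance of a wrong estimate has to be carried through the approximation analysis. The short warm--up argument of Ghaffari and Uitto~\cite[Section~2]{GU} also rests on sampled degrees and a high--probability degree invariant. (Their main theorem, which gives a \emph{maximal} matching, is stronger than the one considered here.) None of these steps appears below. Our approximation analysis does not mention degrees at all.

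Dhulipala et al.~\cite{DDLM} already removed degree estimation from the \emph{algorithm}. They sample the remaining edges with a slowly increasing probability and delete all endpoints of sampled edges. Our algorithm is essentially theirs, with a different schedule of probabilities. Their approximation guarantee rests on the analysis of an auxiliary set sampling process, which takes a section of its own. Our contribution is to replace that analysis by the few lines of Lemma~\ref{lem:shift}. Geometric levels make this possible, and the factor $2+\eps$ is retained.

\section{Round Compression for Low--Degree Graphs}

For a graph $H$, a vertex $v$, and an integer $r\ge1$, let $B_r(v)$ be the set of edges of $H$ that have an endpoint at distance less than $r$ from $v$. Edges may carry one--word labels, which travel with them.

\begin{lemma}\label{lem:rc}
Fix $\delta\in(0,1)$. Let $k,D\ge2$ be integers, and let $H$ be a graph on $V$ with maximum degree at most $D$. In $O(\log k)$ MPC rounds, one can gather each set $B_k(v)$ on a single machine, using $O(n^\delta+D^{2k})$ space per machine and $O(nD^{2k})$ total space.
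\end{lemma}

\begin{proof}
Assign the vertices to machines in consecutive groups of $\lceil n^\delta/D^{2k}\rceil$, and reserve $O(D^{2k})$ words for each vertex. Send every edge to its two endpoints, so that each $v$ knows $B_1(v)$.

Suppose that each $w$ knows $B_r(w)$, where $r<k$. Then $w$ knows all vertices within distance $r$ of it, and it sends $B_r(w)$ to each of them. Every $v$ thereby learns
\[
B_{2r}(v)=\bigcup_{w:\ \mathrm{dist}(v,w)\le r}B_r(w).
\]
Both $|B_r(w)|$ and the number of vertices within distance $r$ of any vertex are at most $1+D+\dots+D^r\le D^k$. So each vertex sends and receives $O(D^{2k})$ words. After $\lceil\log k\rceil$ such rounds the radius is at least $k$, and the surplus edges can be dropped.
\end{proof}

\section{Algorithm for Maximum Matching and Vertex Cover}

\subsection{The Greedy Algorithm with Ties}

Algorithm~\ref{alg:greedy} is the process that we will simulate. It has a parameter $\beta\in(0,1/2]$. We write $V(S)$ for the set of endpoints of the edges in $S$, and we call the edges of the final set $S$ \emph{selected}.

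\begin{algorithm}[ht]
\caption{$\Greedy(G,\beta)$}\label{alg:greedy}
Give each edge $e$ an independent level $\ell(e)$, where $\Pr[\ell(e)=i]=\beta(1-\beta)^i$ for $i=0,1,2,\ldots$\;
$S\leftarrow\emptyset$\;
\For{\rm each level $i$, from the highest down to $0$}{
  Add to $S$, all at once, the edges of level $i$ with no endpoint in $V(S)$\;
}
$M\leftarrow$ the edges of $S$ that are adjacent to no other edge of $S$\;
$C\leftarrow V(S)$\;
\Return{$(M,C)$}
\end{algorithm}

The loop can be summarized by one rule:
\begin{equation}\label{eq:rule}
\text{an edge is selected if and only if no adjacent edge of strictly higher level is selected.}
\end{equation}
In particular, every edge is selected or adjacent to a selected edge, so $C$ is a vertex cover. The set $M$ is a matching by definition. Since $|C|\le2|S|$, it remains to show that most of $S$ lies in $M$.

\begin{lemma}\label{lem:shift}
Every edge $e$ satisfies $\Pr[e\in M]\ge(1-\beta)\Pr[e\in S]$.
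\end{lemma}

\begin{proof}
Take an assignment of levels under which $e$ is selected, say with $\ell(e)=i$, and raise $\ell(e)$ to $i+1$. Apart from $e$, the same edges as before are selected at levels $i+1$ and above, because these decisions depend only on what is selected above level $i+1$. None of those edges is adjacent to $e$, since $e$ was selected at level $i$. So $e$ is still selected, and by~\eqref{eq:rule} it now excludes all adjacent edges of level at most $i$. Hence $e\in M$.

Raising $\ell(e)$ by one is an injective map on assignments, and it multiplies the probability of an assignment by exactly $1-\beta$. Summing over the assignments with $e\in S$ proves the lemma.
\end{proof}

\begin{corollary}\label{cor:approx}
If $\eps\in(0,1]$ and $\beta=\eps/120$, then $|C|\le(2+\eps)|M|$ with probability at least $9/10$.
\end{corollary}

\begin{proof}
Summing Lemma~\ref{lem:shift} over the edges gives $\Ex|S\setminus M|\le\frac{\beta}{1-\beta}\Ex|M|\le2\beta\mu$. By Markov's inequality, $|S\setminus M|\le20\beta\mu$ with probability at least $9/10$. In that case, by~\eqref{eq:duality},
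\[
|C|\le2|S|\le2|M|+40\beta\mu\le2|M|+\tfrac{\eps}{3}|C|.
\]
The claim follows because $2/(1-\eps/3)\le2+\eps$.
\end{proof}

\subsection{The MPC Algorithm}

We process the levels in blocks of $k$. Let $E_i$ be the set of edges that have no endpoint in $V(S)$ just after level $i$ has been processed. Then $E_i\subseteq E_{i+1}$, and all edges in $E_i$ have level below $i$. Among the edges with levels $a,\dots,a+k-1$, the only ones that can be selected are those in
\[
H_a=\{e\in E_{a+k}:\ell(e)\ge a\}.
\]

\begin{lemma}\label{lem:degree}
For every vertex $v$ and all integers $a\ge0$ and $D\ge1$, the probability that $v$ has degree at least $D$ in $H_a$ is at most $\exp(-\beta2^{-k}D)$.
\end{lemma}

\begin{proof}
Let $b=a+k$. Reveal which edges have their level in $[a,b]$, and reveal the exact levels of all other edges. This determines $E_{b+1}$, and with it the set $A$ of edges of $E_{b+1}$ that are incident to $v$ and have their level in $[a,b]$. Given this information, the levels in $A$ are independent, and each equals $b$ with probability at least
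\[
\frac{\Pr[\ell(e)=b]}{\Pr[\ell(e)\ge a]}=\beta(1-\beta)^k\ge\beta2^{-k}.
\]
All edges of $H_a$ at $v$ belong to $A$. Moreover, if some edge of $A$ has level $b$, then it is selected and covers $v$, so $v$ has no edges in $H_a$. Degree at least $D$ therefore requires that $|A|\ge D$ and that no edge of $A$ has level $b$. This has probability at most $(1-\beta2^{-k})^D\le\exp(-\beta2^{-k}D)$.
\end{proof}

The simulation is Algorithm~\ref{alg:mpc}. In it, $L$ is the least multiple of $k$ that is at least $\beta^{-1}\ln(10n^2)$, and $D=\lceil2^k\beta^{-1}\ln(20nL)\rceil$. To \emph{give up} means to return the trivial pair $(\emptyset,V)$.

\begin{algorithm}[ht]
\caption{$\GreedyMPC(G,\beta,k)$}\label{alg:mpc}
Draw the levels as in \Greedy{}, and give up if one of them is at least $L$\;
$R\leftarrow E$, $S\leftarrow\emptyset$\;
\For{$a=L-k,\ L-2k,\ \ldots,\ 0$}{
  $H\leftarrow$ the edges of $R$ of level at least $a$\;
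  Give up if some vertex has degree at least $D$ in $H$\;
  Gather $B_k(v)$ in $H$, with the levels, for every $v$ (Lemma~\ref{lem:rc})\;\label{line:gather}
  For every $v$, apply rule~\eqref{eq:rule} to $B_k(v)$ alone, and add to $S$ the edges at $v$ that it selects\;\label{line:local}
  Delete from $R$ the edges with an endpoint in $V(S)$\;
}
\Return{\rm $(M,C)$, obtained from $S$ as in \Greedy{}}
\end{algorithm}

\begin{theorem}\label{thm:main}
Fix $\delta\in(0,1)$ and $\eps\in(0,1]$, and let $k\in[2,\log n]$. There is an MPC algorithm that returns a matching $M$ and a vertex cover $C$ such that $|C|\le(2+\eps)|M|$ with probability at least $4/5$. It takes $O\bigl(\frac{\log n}{k}\cdot\log k\bigr)$ rounds, $\max\{O(n^\delta),(2^k\log n)^{O(k)}\}$ space per machine, and $O(m+n\cdot(2^k\log n)^{O(k)})$ total space.
\end{theorem}

\begin{proof}
Round $k$ down to an integer and run \GreedyMPC{} with $\beta=\eps/120$. Note that $L=O(\log n)$ and $D=O(2^k\log n)$.

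\emph{The simulation is exact.} We claim that at the start of iteration $a$, the set $S$ consists of the edges of level at least $a+k$ that \Greedy{} selects. This holds initially, since all levels are below $L$. If it holds at the start of iteration $a$, then $R=E_{a+k}$ and $H=H_a$. No edge of $H$ is adjacent to a selected edge of level at least $a+k$, and all selected edges with levels in $[a,a+k)$ lie in $H$. So rule~\eqref{eq:rule}, applied to $H$ alone, selects exactly the right edges for this block.

Now unroll the rule in $H$, starting from an edge $e_1$ at $v$. The recursion follows chains $e_1,\dots,e_t$ in which consecutive edges are adjacent and the levels strictly increase. As $H$ has at most $k$ levels, $t\le k$. The edge $e_t$ has an endpoint within distance $t-1$ of $v$, so it lies in $B_k(v)$. The recursion is therefore the same in $B_k(v)$ as in $H$. Thus Line~\ref{line:local} adds the right edges, and the claim is preserved. Unless it gives up, the algorithm returns the same pair as \Greedy{}.

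\emph{Success probability.} Some level is at least $L$ with probability at most $m(1-\beta)^L\le\frac{n^2}{2}e^{-\beta L}\le1/20$. By Lemma~\ref{lem:degree} and the union bound, one of the at most $L$ graphs $H_a$ has a vertex of degree at least $D$ with probability at most $nL\exp(-\beta2^{-k}D)\le1/20$. Together with Corollary~\ref{cor:approx}, this gives success probability at least $4/5$.

\emph{Rounds and space.} There are $L/k=O(\frac{\log n}{k})$ iterations. By Lemma~\ref{lem:rc}, Line~\ref{line:gather} takes $O(\log k)$ rounds, $O(n^\delta+D^{2k})$ space per machine, and $O(nD^{2k})$ total space, where $D^{2k}=(2^k\log n)^{O(k)}$. Line~\ref{line:local} is a local computation, and each selected edge is recorded by its smaller endpoint. For the remaining steps, it suffices that vertices and their incident edges learn the degrees in $H$ and in $S$, and that all machines learn whether to give up. Fact~\ref{fact:sum} provides this in $O(1)$ rounds and $O(m+n)$ total space, with vertices as keys for the degrees and one common key for giving up.
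\end{proof}

For $k=\max\{2,\lfloor\sqrt{\log n/\log\log n}\rfloor\}$, we have $(2^k\log n)^{O(k)}=2^{O(\log n/\log\log n)}=n^{o(1)}$, and the number of rounds is $O(\sqrt{\log n}\,(\log\log n)^{3/2})$. Together with~\eqref{eq:duality}, this proves Theorem~\ref{thm:simple}.

\subsection{Extensions}

\begin{description}
\item[Smaller failure probability:] The output is always a valid matching and a valid cover. One can therefore run $t=O(\log n)$ independent copies in parallel and keep the largest matching and the smallest cover. The failure probability drops to $5^{-t}$, and the total space grows by a factor of $t$.

\item[Hypergraphs:] The proof of Lemma~\ref{lem:shift} never uses that an edge has two endpoints. If every edge has at most $h$ vertices, then $|C|\le h|S|$, and so \Greedy{} satisfies $(1-\beta)\,\Ex|C|\le h\,\Ex|M|$. The loss $1-\beta$ does not depend on $h$.
\end{description}

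\begin{thebibliography}{DD{\L}M24}

\bibitem[BFS12]{BFS}
G.~E. Blelloch, J.~T. Fineman, and J.~Shun.
Greedy sequential maximal independent set and matching are parallel on average.
In \emph{SPAA}, 2012.

\bibitem[C{\L}M$^+$18]{CLMMOS}
A.~Czumaj, J.~{\L}\k{a}cki, A.~M\k{a}dry, S.~Mitrovi\'c, K.~Onak, and P.~Sankowski.
Round compression for parallel matching algorithms.
In \emph{STOC}, 2018.

\bibitem[DD{\L}M24]{DDLM}
L.~Dhulipala, M.~Dinitz, J.~{\L}\k{a}cki, and S.~Mitrovi\'c.
Parallel set cover and hypergraph matching via uniform random sampling.
In \emph{DISC}, 2024. arXiv:2408.13362.

\bibitem[GGK$^+$18]{GGKMR}
M.~Ghaffari, T.~Gouleakis, C.~Konrad, S.~Mitrovi\'c, and R.~Rubinfeld.
Improved massively parallel computation algorithms for MIS, matching, and vertex cover.
In \emph{PODC}, 2018.

\bibitem[Goo99]{Goodrich}
M.~T. Goodrich.
Communication-efficient parallel sorting.
\emph{SIAM Journal on Computing}, 29(2), 1999.

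\bibitem[GSZ11]{GSZ}
M.~T. Goodrich, N.~Sitchinava, and Q.~Zhang.
Sorting, searching, and simulation in the MapReduce framework.
In \emph{ISAAC}, 2011.

\bibitem[GU19]{GU}
M.~Ghaffari and J.~Uitto.
Sparsifying distributed algorithms with ramifications in massively parallel computation and centralized local computation.
In \emph{SODA}, 2019. arXiv:1807.06251.

\bibitem[II86]{II}
A.~Israeli and A.~Itai.
A fast and simple randomized parallel algorithm for maximal matching.
\emph{Information Processing Letters}, 22(2), 1986.

\bibitem[KSV10]{KSV}
H.~Karloff, S.~Suri, and S.~Vassilvitskii.
A model of computation for MapReduce.
In \emph{SODA}, 2010.

\bibitem[LMSV11]{LMSV}
S.~Lattanzi, B.~Moseley, S.~Suri, and S.~Vassilvitskii.
Filtering: a method for solving graph problems in MapReduce.
In \emph{SPAA}, 2011.

\bibitem[LS93]{LS}
N.~Linial and M.~Saks.
Low diameter graph decompositions.
\emph{Combinatorica}, 13(4), 1993.

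\bibitem[LW10]{LW}
C.~Lenzen and R.~Wattenhofer.
Brief announcement: Exponential speed-up of local algorithms using non-local communication.
In \emph{PODC}, 2010.

\bibitem[MPS26]{MPS}
S.~Mitrovi\'c, T.~Pan, and W.-H. Sheu.
Fixed-threshold peeling in sublinear MPC: Round-approximation tradeoffs and applications.
arXiv:2608.10135, 2026.

\bibitem[MPX13]{MPX}
G.~L. Miller, R.~Peng, and S.~C. Xu.
Parallel graph decompositions using random shifts.
In \emph{SPAA}, 2013.

\bibitem[Ona18]{Onak}
K.~Onak.
Round compression for parallel graph algorithms in strongly sublinear space.
arXiv:1807.08745, 2018.

\bibitem[OR10]{OR}
K.~Onak and R.~Rubinfeld.
Maintaining a large matching and a small vertex cover.
In \emph{STOC}, 2010.

\bibitem[Ta-15]{TaShma}
N.~Ta-Shma.
A simple proof of the isolation lemma.
\emph{Electronic Colloquium on Computational Complexity}, 2015.

\end{thebibliography}

\end{document}
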